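\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\Osc}{{\rm Osc}}

\begin{document}

\title[Rescaled envelopes and uniform estimates]{Rescaled envelopes and uniform estimates on hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^\infty$-a priori estimate of Guedj and Lu for degenerate complex Monge-Amp\`ere equations on compact hermitian manifolds. As $t$ goes from $1$ to $0$, the supremum of the $t\omega$-plurisubharmonic envelope of a solution goes from the supremum of that solution to its infimum. Chebyshev's inequality bounds the dyadic increments by a geometric series. The resulting constant is explicit, and the same argument yields relative and stability estimates.
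\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The central step in solving a complex Monge-Amp\`ere equation is usually a uniform bound on the solution. On K\"ahler manifolds such bounds are due to Yau \cite{Yau78} and, for degenerate data, to Ko{\l}odziej \cite{Kol98}. They were extended to hermitian metrics by Tosatti-Weinkove \cite{TW10}, Dinew-Ko{\l}odziej \cite{DK12} and Ko{\l}odziej-Nguyen \cite{KN15}. Guedj and Lu \cite{GL23} then obtained an estimate in which the reference form need be neither closed nor positive. The purpose of this note is to give a simpler proof of their theorem.

\smallskip

Throughout, $X$ is a compact connected complex manifold of dimension $n\geq 1$, and $\omega$ is a smooth semi-positive $(1,1)$-form on $X$. We write $\PSH(X,\omega)$ for the set of $\omega$-plurisubharmonic ($\omega$-psh) functions, and $\PSH_0(X,\omega)$ for those with supremum $0$. The estimate involves the two quantities
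$$
v_-(\omega):=\inf_{u\in \PSH(X,\omega)\cap L^\infty}\int_X(\omega+dd^cu)^n,
\qquad
A_m(\mu):=\sup_{\p\in\PSH_0(X,\omega)}\|\p\|_{L^m(\mu)}.
$$
The following is \cite[Theorem A]{GL23}, with an explicit constant and with the equation relaxed to an inequality.

\begin{thmA}
Assume $v_-(\omega)>0$. Fix $m>n$, $c>0$, and a probability measure $\mu$ with $\PSH(X,\omega)\subset L^m(\mu)$. If $\f$ is a bounded $\omega$-psh function with $(\omega+dd^c\f)^n\leq c\mu$, then
$$
\Osc_X(\f)\leq \frac{3m}{m-n}\left(\frac{c}{v_-(\omega)}\right)^{1/m}A_m(\mu).
$$
\end{thmA}

Here is the idea. Let $s(t)$ be the supremum of the largest $t\omega$-psh function below $\f$. The Monge-Amp\`ere mass of that function is at least $t^nv_-(\omega)$, and this forces $\mu(\f\leq s(t))\gtrsim t^n$. Applying the definition of $A_m(\mu)$ to the envelope at scale $2t$, one finds
$$
s(2t)-s(t)\lesssim t^{1-n/m}.
$$
For $t=\frac12,\frac14,\dots$ the left-hand sides add up to $\Osc_X(\f)$, and the right-hand sides are summable because $m>n$.

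\smallskip

The same sum gives the other main a priori estimate of Guedj and Lu, \cite[Theorem C]{GL23}, whose K\"ahler case goes back to Di Nezza-Lu \cite{DnL17}. Fix a smooth volume form $dV_X$ of mass one and a convex increasing weight $w:\R^+\to\R^+$ with $w(x)/x\to+\infty$ at infinity. Let $\|\cdot\|_w$ denote the Luxemburg norm of the Orlicz space $L^w(dV_X)$.

\begin{thmB}
Assume $v_-(\omega)>0$. Let $f\in L^w(dV_X)$ satisfy $0\leq f\leq ge^{-B\p}$, where $0\leq g\in L^p(dV_X)$, $p>1$, $B>0$, and $\p\leq0$ is $\omega$-psh. If $\f\in\PSH_0(X,\omega)$ is bounded and $(\omega+dd^c\f)^n\leq cf\,dV_X$, then for each $0<\alpha\leq1$,
$$
\f\geq\alpha\p-\beta .
$$
The constant $\beta$ depends only on $X,\omega,dV_X,p,w$ and on upper bounds for $\|g\|_{L^p}$, $\|f\|_w$, $B/\alpha$ and $c/v_-(\omega)$.
\end{thmB}

The normalization $\p\leq 0$ is also made in the course of the proof in \cite{GL23}. We finally use the exponent $1/m$ in Theorem A to deduce the stability estimate of \cite{GL23} in a few lines (Corollary \ref{cor:stab}).

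\medskip

\noindent{\it Comparison with other works.}
The proof of Theorem A in \cite{GL23} follows the K\"ahler argument of \cite{GL25a}, and has since been adapted to prescribed singularities in \cite{Li26}. It studies the envelope of $\chi\circ\f$, where the concave weight $\chi$ is built from the distribution function of $\f$. It requires a chain rule inequality for this envelope, an energy estimate, the integration of a nonlinear second order differential inequality for $\chi$, and the domination principle. None of these steps is needed here.

A second family of proofs compares $\f$ with the solution of an auxiliary global Monge-Amp\`ere equation \cite{GPT23,GL25b,DZZ26}. The shortest one we know is the heat flow argument of Guo-Song-Sturm \cite{GSS26}. It relies on Yau's theorem instead of pluripotential theory, and gives $\Osc_X(\f)\leq 26A_{2n}(\mu)$ when $\omega$ is closed and $\mu$ is absolutely continuous. It does not treat non-closed forms or exponents $n<m<2n$. In that setting \eqref{eq:final} below gives the constant $2+2\sqrt2$. Our proof of Theorem A solves no global equation. It uses only the local facts recalled in Section \ref{sec:MA}.

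The idea of deriving uniform estimates from envelopes and from $A_m(\mu)$ belongs to Guedj and Lu. The two lemmas of Section \ref{sec:env} are known: the first is classical balayage (see \cite{BT82,GL22}), and the second appears in \cite[Lemma 2.7]{BLZ26}. We prove both. The mass of the contact set was used to bound the supremum of a rescaled envelope by Darvas-Di Nezza-Lu \cite{DDL21}, and dyadic summation over sublevel sets is familiar from Ko{\l}odziej's capacity argument \cite{Kol98}. Our contribution is to take the numbers $s(2^{-k})$ as levels and to compare consecutive ones. Each increment is then bounded independently of the others, so there is no recursion or differential inequality to solve.

\section{Preliminaries}

In this section $\theta,\theta'$ are smooth semi-positive $(1,1)$-forms, and $\theta_u:=\theta+dd^cu$. A function $u$ is $\theta$-psh if $\theta_u\geq0$ and $u$ differs locally from a psh function by a smooth one.

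\subsection{Monge-Amp\`ere measures}\label{sec:MA}

Let $u$ be bounded and $\theta$-psh. Locally one picks a smooth $\rho$ with $dd^c\rho\geq\theta$, writes $\theta_u=dd^c(u+\rho)+(\theta-dd^c\rho)$, and defines $\theta_u^n$ by expanding into Bedford-Taylor products \cite{BT82,DK12}. Mixed products are defined in the same way and are positive. Hence
\begin{equation}\label{eq:mono}
\theta_u^n\leq(\theta_u+\theta'_v)^n
\end{equation}
for every bounded $\theta'$-psh function $v$. We use three standard local facts, in which all functions are bounded.

\begin{itemize}
\item[(L)] {\it Locality} \cite{BT87}. If $u,v$ are $\theta$-psh, then $\theta^n_{\max(u,v)}=\theta_u^n$ on $\{u>v\}$.

\item[(C)] {\it Convergence} \cite{BT82}. If $\theta$-psh functions $u_j$ decrease to $u$, and $\theta'$-psh functions $v_j$ decrease to $v$, then $\theta_{u_j}^n\to\theta_u^n$ and $v_j\theta_{u_j}^n\to v\theta_u^n$ weakly.

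\item[(D)] {\it Homogeneous Dirichlet problem} \cite[Section 3 and Theorem 4.2]{KN15}. Let $U$ be a coordinate ball and $g\in\mathcal C^0(\partial U)$. There is a $\theta$-psh function $v$ on $U$, continuous on $\overline U$, with $\theta_v^n=0$ and $v|_{\partial U}=g$. It lies above every $\theta$-psh function on $U$ whose upper limits on $\partial U$ are at most $g$.
\end{itemize}

Facts (L) and (C) follow from the statements for psh functions through the expansion above. Fact (D) is due to Bedford-Taylor \cite{BT76} for closed forms. It is stated in \cite{KN15} for hermitian forms, and one reduces to that case by replacing $\theta$ and $g$ with $\theta+dd^c|z|^2$ and $g-|z|^2$.

\subsection{Envelopes}\label{sec:env}

For a bounded function $h$ on $X$, set
$$
P_\theta(h):=\sup\{v\in\PSH(X,\theta)\;:\;v\leq h\}.
$$
Constants are $\theta$-psh, so $\inf_Xh\leq P_\theta(h)\leq h$. If $h$ is upper semi-continuous, the upper semi-continuous regularization $P_\theta(h)^*$ is a competitor, so $P_\theta(h)$ is itself $\theta$-psh.

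\begin{lem}\label{lem:balayage}
Let $h$ be bounded and lower semi-continuous, and assume that $u=P_\theta(h)$ is $\theta$-psh (which holds if $h$ is continuous). Then $\theta_u^n=0$ on $\{u<h\}$.
\end{lem}

\begin{proof}
Suppose $u(x)<a<h(x)$. Choose $\rho$ smooth near $x$ with $\rho(x)=0$ and $dd^c\rho\geq\theta$, and a ball $U\ni x$ so small that $u<a-\rho<h$ on $\overline U$. Take continuous functions $g_j\leq a-\rho$ on $\partial U$ decreasing to $u$, and let $v_j$ be the solutions given by (D). By (D) and the maximum principle for the psh function $v_j+\rho$,
$$
u\leq v_{j+1}\leq v_j\leq a-\rho<h\quad\text{in }U.
$$
The upper limits of $v:=\lim v_j$ on $\partial U$ are at most $u$. Extending $v$ by $u$ outside $U$ thus gives a $\theta$-psh function on $X$ lying between $u$ and $h$. Hence $v=u$, and (C) yields $\theta_u^n=0$ in $U$.
\end{proof}

\begin{lem}\label{lem:contact}
Assume $\theta\leq\omega$. If $\f$ is a bounded $\omega$-psh function and $u=P_\theta(\f)$, then
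$$
\theta_u^n\leq{\bf 1}_{\{u=\f\}}\,\omega_\f^n.
$$
\end{lem}

\begin{proof}
Take continuous functions $h_j>\f$ decreasing to $\f$. The functions $u_j:=P_\theta(h_j)$ decrease to a $\theta$-psh function between $u$ and $\f$, that is, to $u$. So $\f_j:=\max(u_j,\f)$ decreases to $\f$. By Lemma \ref{lem:balayage}, $\theta_{u_j}^n$ is carried by $\{u_j=h_j\}\subset\{u_j>\f\}$. With \eqref{eq:mono} and (L), this gives
$$
\theta_{u_j}^n\leq\omega_{\f_j}^n
\quad\text{and}\quad
(\f_j-u_j)\,\theta_{u_j}^n=0.
$$
By (C) we obtain $\theta_u^n\leq\omega_\f^n$ and $(\f-u)\,\theta_u^n=0$ in the limit.
\end{proof}

\section{Uniform a priori estimates}

From now on we assume $v_-(\omega)>0$ and write $K:=c/v_-(\omega)$.

\subsection{Global $L^\infty$-bounds}

\begin{proof}[Proof of Theorem A]
For $0<t\leq1$ set
$$
u_t:=P_{t\omega}(\f),\qquad s(t):=\sup_Xu_t .
$$
Both are non-decreasing in $t$, since $\omega\geq0$.

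\smallskip
\noindent{\it The endpoints.}
We have $u_1=\f$, so $s(1)=\sup_X\f$. As $t\searrow0$, the functions $u_t$ decrease to a psh function on $X$ lying between $\inf_X\f$ and $\f$. This function is constant by the maximum principle, hence equal to $\inf_X\f$. For $\e>0$, the nested compact sets $\{u_t\geq\inf_X\f+\e\}$ have empty intersection, so one of them is empty. Thus $s(t)\to\inf_X\f$ as $t\to0$.

\smallskip
\noindent{\it The increments.}
The function $u_t/t$ is bounded and $\omega$-psh, and $\{u_t=\f\}\subset\{\f\leq s(t)\}$. Lemma \ref{lem:contact} therefore gives
\begin{equation}\label{eq:mass}
t^nv_-(\omega)\leq\int_X(t\omega+dd^cu_t)^n\leq c\,\mu(\f\leq s(t)).
\end{equation}
Let $t\leq1/2$. The function $(u_{2t}-s(2t))/(2t)$ belongs to $\PSH_0(X,\omega)$, and $u_{2t}\leq s(t)$ on $\{\f\leq s(t)\}$. By Chebyshev's inequality,
$$
\frac{s(2t)-s(t)}{2t}\;\mu(\f\leq s(t))^{1/m}\leq A_m(\mu).
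$$
Together with \eqref{eq:mass}, this yields
\begin{equation}\label{eq:step}
s(2t)-s(t)\leq2K^{1/m}A_m(\mu)\,t^{1-n/m}.
\end{equation}

\smallskip
\noindent{\it Conclusion.}
Summing \eqref{eq:step} over $t=2^{-k}$, $k\geq1$, we get
\begin{equation}\label{eq:final}
\Osc_X(\f)\leq\frac{2}{2^{1-n/m}-1}\,K^{1/m}A_m(\mu).
\end{equation}
The stated constant follows from $2^x-1\geq x\log2\geq2x/3$ for $x\geq0$.
\end{proof}

\begin{remark}
The hypothesis $\PSH(X,\omega)\subset L^m(\mu)$ makes $A_m(\mu)$ finite, by the following classical argument. Otherwise there are $\p_j\in\PSH_0(X,\omega)$ with $\|\p_j\|_{L^m(\mu)}\geq4^j$. Since $\PSH_0(X,\omega)$ is bounded in $L^1(dV_X)$, the sum $\sum_{j\geq1}2^{-j}\p_j$ belongs to $\PSH(X,\omega)$. Its $L^m(\mu)$-norm is at least $2^j$ for every $j$, a contradiction.
\end{remark}

\subsection{Relative $L^\infty$-bounds}

For the remaining two estimates we subtract a potential from the obstacle in Lemma \ref{lem:contact}.

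\begin{lem}\label{lem:relative}
Assume $0\leq\theta\leq\omega$. Let $\f\in\PSH(X,\omega)$ and $\phi\in\PSH(X,\omega-\theta)$ be bounded. Then $u=P_\theta(\f-\phi)$ is $\theta$-psh and $\theta_u^n\leq{\bf 1}_{\{u=\f-\phi\}}\,\omega_\f^n$.
\end{lem}

\begin{proof}
Let $h$ be bounded and upper semi-continuous. The inequality $P_\theta(h-\phi)^*+\phi\leq h$ holds almost everywhere, hence everywhere since the left-hand side is $\omega$-psh. So $P_\theta(h-\phi)$ is $\theta$-psh.

Take continuous functions $h_j>\f$ decreasing to $\f$. Then $u_j:=P_\theta(h_j-\phi)$ decreases to $u$, and $\f_j:=\max(u_j+\phi,\f)$ decreases to $\f$. As $h_j-\phi$ is lower semi-continuous, Lemma \ref{lem:balayage} shows that $\theta_{u_j}^n$ is carried by $\{u_j+\phi>\f\}$. By \eqref{eq:mono} and (L) we get $\theta_{u_j}^n\leq\omega_{\f_j}^n$ and $(\f_j-u_j-\phi)\theta_{u_j}^n=0$. We conclude by (C).
\end{proof}

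We also need the uniform version of Skoda's theorem (see \cite[Theorem 8.11]{GZ17}): there are $\kappa,C_0>0$ such that
\begin{equation}\label{eq:skoda}
\int_Xe^{-\kappa v}\,dV_X\leq C_0\quad\text{for all }v\in\PSH_0(X,\omega).
\end{equation}

\begin{proof}[Proof of Theorem B]
Set $\mu=f\,dV_X$ and keep the notation $u_t$, $s(t)$. We call a constant uniform if it depends only on the data allowed for $\beta$.

\smallskip
\noindent{\it Exponential integrability of $\f$.}
By \eqref{eq:skoda}, the set $\{\f\leq-S\}$ has volume at most $C_0e^{-\kappa S}$. Bounded subsets of $L^w$ are uniformly integrable, so $\mu(\f\leq-S)\to0$ uniformly as $S\to+\infty$. For each fixed $t$, \eqref{eq:mass} thus gives a uniform lower bound on $s(t)$.

Fix $\lambda>0$ and take $t=\min(1,\kappa/\lambda)$. Since $\f\geq u_t$ and $(u_t-s(t))/t\in\PSH_0(X,\omega)$, we obtain
$$
\int_Xe^{-\lambda\f}\,dV_X\leq C_0e^{-\lambda s(t)}.
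$$
Set $\nu:=ge^{-2B\f/\alpha}dV_X$ and $q=p/(p-1)$. For $v\in\PSH_0(X,\omega)$, H\"older's inequality gives
$$
\int_Xv^{2n}\,d\nu\leq\|g\|_{L^p}\,\|e^{-2B\f/\alpha}\|_{L^{2q}}\,\|v^{2n}\|_{L^{2q}}.
$$
By the previous bound and \eqref{eq:skoda}, $A_{2n}(\nu)$ is uniformly bounded.

\smallskip
\noindent{\it The dyadic sum.}
The function $\phi:=\max(\alpha\p/2,\inf_X\f-1)$ is bounded, non-positive and $\frac12\omega$-psh. On $\{\f\leq\phi\}$ we have $\f\leq\alpha\p/2$, so $\mu\leq\nu$ on this set. For $0<t\leq1/2$ put
$$
\tilde u_t:=P_{t\omega}(\f-\phi),\qquad\sigma(t):=\min\big(0,\sup_X\tilde u_t\big).
$$
Since $\phi\leq0$, we have $\sigma(1/2)\geq s(1/2)$. As in the proof of Theorem A, $\tilde u_t$ decreases to a constant when $t\searrow 0$, and $\sup_X\tilde u_t\to\inf_X(\f-\phi)$.

Let $t\leq1/4$ and suppose $\sigma(t)<0$. The set $E:=\{\f-\phi\leq\sigma(t)\}$ contains $\{\tilde u_t=\f-\phi\}$ and is contained in $\{\f\leq\phi\}$. Lemma \ref{lem:relative} gives $\nu(E)\geq\mu(E)\geq t^n/K$. Since $\tilde u_{2t}\leq\sigma(t)$ on $E$, Chebyshev's inequality for $(\tilde u_{2t}-\sup_X\tilde u_{2t})/(2t)$ yields
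$$
\sigma(2t)-\sigma(t)\leq2K^{1/(2n)}A_{2n}(\nu)\sqrt t .
$$
This also holds when $\sigma(t)=0$. Summing over $t=2^{-k}$, $k\geq2$, we find
$$
\f-\phi\geq s(1/2)-4K^{1/(2n)}A_{2n}(\nu).
$$
The right-hand side is uniformly bounded below, and $\phi\geq\alpha\p$.
\end{proof}

\subsection{Stability estimate}

The next statement is an explicit form of \cite[Theorem 2.3]{GL23}.

\begin{coro}\label{cor:stab}
In the setting of Theorem A, assume $\sup_X\f=0$. Let $T$ be the bound given there, and set $\delta=1-n/m$. For every bounded $\omega$-psh function $\phi$,
$$
\sup_X(\phi-\f)_+\leq\big(T+K+2\|\phi\|_{L^\infty}\big)\left(\int_X(\phi-\f)_+\,d\mu\right)^{\frac{\delta}{n+\delta}}.
$$
\end{coro}

\begin{proof}
Set $M=\|\phi\|_{L^\infty}$ and $\e=\int_X(\phi-\f)_+\,d\mu$. Since $\phi-\f\leq M+T$, we may assume $\e\leq1$. Fix $0<t\leq1$ and let $u:=P_{t\omega}(\f-(1-t)\phi)$, with contact set $E=\{u=\f-(1-t)\phi\}$. By Lemma \ref{lem:relative},
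$$
(\omega+dd^c(u/t))^n\leq ct^{-n}\,{\bf 1}_E\,\mu .
$$
Hence $\mu(E)\geq t^n/K$, and Theorem A gives $\Osc_X(u)\leq Tt^\delta$. On $E$ we have $-\sup_Xu\leq(\phi-\f)_++tM$. Averaging over $E$ gives $-\sup_Xu\leq Kt^{-n}\e+tM$. Therefore
$$
\phi-\f\leq t\phi-u\leq2tM+Kt^{-n}\e+Tt^\delta\quad\text{on }X.
$$
Take $t=\e^{1/(n+\delta)}$ if $\e>0$, and let $t\to0$ if $\e=0$.
\end{proof}

\end{document}
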